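\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\e}{\varepsilon}
\newcommand{\se}{\sqrt\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\np}{\nabla^\perp}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Us}{\mathbf{U}_s}
\newcommand{\ue}{\mathbf{u}^0_e}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ub}{\bar u}
\newcommand{\vb}{\bar v}
\newcommand{\jb}[1]{\langle #1\rangle}
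\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A one-multiplier proof of the steady Prandtl expansion]
{A One-Multiplier Proof of the Steady Prandtl Expansion for Non-Shear Euler Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Zhang justified the steady Prandtl expansion on a narrow half-strip for
any Euler flow with positive tangential velocity. Their proof couples three
energy estimates. We prove the same theorem with one, using a weight whose
gradient is parallel to the flow. The linearized operator is then coercive, and
the solution comes from Galerkin's method. A short construction of the
correctors is included.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega=(0,L)\times(0,\infty)$, with coordinates $(X,Y)$. We study the limit
$\e\to0$ for solutions $\U^\e=[U^\e,V^\e]$ of the steady Navier--Stokes system
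\begin{equation}\label{NS}
\U^\e\cdot\na\U^\e-\e\Delta\U^\e+\na P^\e=0,\qquad \dv\U^\e=0,\qquad
\U^\e|_{Y=0}=0 .
\end{equation}
The expected limit is a steady Euler flow $\ue=[u^0_e,v^0_e]$:
\begin{equation}\label{Euler}
\ue\cdot\na\ue+\na p^0_e=0,\qquad \dv\ue=0,\qquad v^0_e|_{Y=0}=0 .
\end{equation}
This flow slips along the wall with speed $\kappa(X)=u^0_e(X,0)$. Prandtl's
theory removes the slip in a layer described, in the variables $x=X$,
$y=Y/\se$, by
\begin{equation}\label{Prandtl}
\left\{\begin{aligned}
&u^0_pu^0_{px}+v^0_pu^0_{py}-u^0_{pyy}=\kappa\kappa',\qquad u^0_{px}+v^0_{py}=0,\\
&u^0_p|_{y=0}=v^0_p|_{y=0}=0,\qquad u^0_p|_{y\to\infty}=\kappa .
\end{aligned}\right.
\end{equation}
With $u^0_b=u^0_p-\kappa$, the prediction is
$\U^\e\approx[u^0_e(X,Y)+u^0_b(x,y),\,v^0_e(X,Y)]$.

Guo and Nguyen \cite{GN} justified this over a moving plate for shear Euler
flows, and Iyer \cite{I} for flows close to shear. For a wall at rest, Guo and
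Iyer \cite{GI} treated shear Euler flows with $L$ small, and G\'erard-Varet and
Maekawa \cite{GM} treated a forced periodic problem. Gao and Zhang \cite{GZ1}
divided the stream-function of the remainder by the approximate tangential
velocity. This gave the expansion for nearly shear flows with $L$ small, and for
shear flows with concave layers and any $L$. Iyer and Masmoudi \cite{IM} obtained
a result global in $X$ near the Blasius profile. In \cite{GZ2}, Gao and Zhang
removed the smallness of $v^0_e$, and that theorem is our subject. Later work
concerns other settings, such as convergent channels \cite{GX}, compressible
fluids \cite{GW} and axisymmetric flows \cite{GLMZ}. We know of no proof of the
theorem other than the one in \cite{GZ2}.

The hypotheses are those of \cite{GZ2}. Smooth solutions of \eqref{Euler} and
\eqref{Prandtl} are given on $[0,L_0]\times[0,\infty)$. With $\jb Y=1+Y$, the
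Euler flow satisfies
\begin{equation}\label{HE}
0<c_0\leqslant u^0_e\leqslant C_0,\qquad
\|\jb Y^k\na^m\ue\|_{L^\infty}<\infty\quad(m\geqslant1),
\end{equation}
where $k$ is large ($k=5$ will do). The Prandtl profile satisfies
\begin{equation}\label{HP}
u^0_p>0\ \ (y>0),\qquad u^0_{py}|_{y=0}>0,\qquad
\|\jb y^n\na^mu^0_b\|_{L^\infty}<\infty\quad(m,n\geqslant0).
\end{equation}
See \cite{OS,GI2} for the existence and regularity theory of \eqref{Prandtl}.

\begin{theorem}[Gao--Zhang \cite{GZ2}]\label{main}
Assume \eqref{HE} and \eqref{HP}. For every sufficiently small $L>0$ there is
$\e_0(L)>0$ such that, for $0<\e\leqslant\e_0(L)$, system \eqref{NS} has a
solution with $\U^\e-\ue\in W^{2,2}(\Omega)$ and
\begin{equation}\label{conv}
\|U^\e-u^0_e+u^0_e|_{Y=0}-u^0_p\|_{L^\infty}+\|V^\e-v^0_e\|_{L^\infty}
\leqslant C\se ,
\end{equation}
where $C$ depends neither on $L$ nor on $\e$. On the sides $X=s$,
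$s\in\{0,L\}$,
\begin{equation}\label{BC}
\begin{aligned}
&\U^\e=\big[u^0_e(s,Y)-u^0_e(s,0)+u^0_p(s,\tfrac Y\se)+\se\,a_s,\
v^0_e(s,Y)+\se\,b_s\big],\\
&a_s=\big(u^1_e+u^1_b+\se\,u^2_e+\se\,\hat u^2_b\big)\big|_{X=s},\\
&b_s=\big(v^0_b+v^1_e+\se\,v^1_b+\se\,v^2_e+\e\,\hat v^2_b\big)\big|_{X=s}.
\end{aligned}
\end{equation}
The correctors in \eqref{BC} may be any admissible family in the sense of
Section \ref{sec:app}. One such family is constructed in Proposition
\ref{construct}.
\end{theorem}

Since $u^0_e\geqslant c_0$, the $W^{2,2}$ assertion in \cite{GZ2} has to be read,
as here, for $\U^\e-\ue$.

Let $\Us=[U_s,V_s]$ be the approximate solution, $\Phi$ the stream-function of
the remainder, and $G=\Phi/U_s$. If the linearized vorticity equation is tested
with $wG$, the convection terms produce $U_s$ times the quadratic form
\[
\tfrac12(\Us\cdot\mathbf n)|\na G|^2+(\Us\cdot\na G)(\mathbf n\cdot\na G),
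\qquad \mathbf n=-\na w .
\]
This form is positive definite exactly when the angle between $\Us$ and
$\mathbf n$ is less than $\pi/3$. The weight $w=L-X$ of \cite{GZ1,GZ2} therefore
fails where the streamlines are steep. In \cite{GZ2} this is repaired by a
separate estimate of the streamwise derivative of $\Phi$ away from the wall, and
a further estimate with $w=1$ controls the second derivatives.

We make two changes. First, we choose an exponential weight for which
$\mathbf n$ points along the flow. One multiplier then controls first and second
derivatives everywhere, and the outer estimate is not needed. Second, we divide
$\Phi$ by $U_s+\se$ instead of $U_s$. The main cancellation survives up to a
bounded coefficient, and $\Phi\mapsto wG$ becomes an isomorphism of
$H^2_0(\Omega)$. So it suffices to compute with compactly supported functions,
no boundary terms occur, and the same inequality also gives existence. Our
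estimate is weaker for large $Y$ than the linear estimate of \cite{GZ2}, but it
is enough for the theorem.

The quotient $\Phi/U_s$ and its use as a weighted multiplier are due to
\cite{GZ1}, following the quotient of the normal velocity in \cite{GN,GI}.
Lemma \ref{Hardy} is a variant of an inequality in \cite{GI,GZ1}, and the ansatz
is that of \cite{GZ1,GZ2}. Exponential weights that decrease along a flow are
classical for scalar convection--diffusion equations. Adding a constant to a
degenerate velocity is a familiar regularization, in which the constant is
afterwards sent to zero; see for instance \cite[Section 2.1]{GLMZ}. No result
from the boundary layer literature is used in the proof.

Section \ref{sec:app} describes the approximate solution, Section \ref{sec:est}
proves the coercivity estimate, and Section \ref{sec:proof} proves the theorem.
The correctors are constructed in the Appendix.

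\section{Construction of the approximate solution}\label{sec:app}

{\bf Notation.} We put
\[
\de=\se,\qquad \rho=\jb Y^{-2},\qquad \sigma(z)=\tanh z,\qquad
\np=(\p_Y,-\p_X),\qquad \curl=\np\cdot{} .
\]
A smooth cut-off $\chi$ is fixed, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. The correctors are defined on $\Pi=[0,\ell]\times[0,\infty)$, for
a fixed $\ell\leqslant\min(L_0,1)$. We use three classes of smooth functions on
$\Pi$. In $C_b^\infty$ all derivatives are bounded. In $\cS$ all derivatives
decay faster than any power. In $\cE$ we require $\jb Y^4\na^mf\in L^2$ for all
$m\geqslant0$, which implies the same bounds in $L^\infty$. By \eqref{HE},
$\ue\in C^\infty_b$ and $\na\ue\in\cE$.

We always assume $\de\leqslant L\leqslant\ell$, with $L$ small. The constants in
$\lesssim$, $\sim$, $O(\cdot)$ and $C$ are independent of $L$ and $\e$, while
$C_L$ may depend on $L$. Unmarked integrals are over $\Omega$, and $\|\cdot\|$
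is the norm of $L^2(\Omega)$.

\subsection{The leading order and the correctors}
The field $\np\Psi$ satisfies the momentum equation in \eqref{NS}, for some
pressure, if and only if
\[
\cN(\Psi):=\np\Psi\cdot\na\Delta\Psi-\de^2\Delta^2\Psi=0 .
\]
We describe all profiles by their stream-functions:
$[u^j_e,v^j_e]=\np\psi^j_e(X,Y)$ and
$[u^j_b,v^j_b]=(\p_y,-\p_x)\psi^j_b(x,y)$. The leading ones are
\[
\psi^0_e=\int_0^Yu^0_e\dd Y',\qquad \psi^0_b=-\int_y^\infty u^0_b\dd y'\in\cS .
\]
Suppose that $\na\psi^j_e\in\cE$ and $\psi^j_b\in\cS$ for $j=1,2$. Put
$\psi^3_e=-\chi(Y)\psi^2_b(X,0)$ and
\begin{equation}\label{ansatz}
\begin{gathered}
\Psi_e=\sum_{j=0}^3\de^j\psi^j_e,\qquad \Psi_b=\sum_{j=0}^2\de^{j+1}\psi^j_b,\\
\Psi_s=\Psi_e+\Psi_b-\de^3(1-\chi(Y))\psi^2_b .
\end{gathered}
\end{equation}
Then $\Us=\np\Psi_s$ has the components
\begin{equation}\label{Us}
\begin{aligned}
U_s&=u^0_e+u^0_b+\de(u^1_e+u^1_b)+\de^2(u^2_e+\hat u^2_b),\\
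V_s&=v^0_e+\de(v^0_b+v^1_e)+\de^2(v^1_b+v^2_e)+\de^3\hat v^2_b,
\end{aligned}
\end{equation}
where $[\hat u^2_b,\hat v^2_b]=(\p_y,-\p_x)\big(\chi(\de y)\int_0^yu^2_b\dd y'\big)$.
(The term of $\hat u^2_b$ containing $\chi'$ is printed in \cite{GZ2} with the
opposite sign; the present sign is forced by $\dv\Us=0$.) Thus \eqref{BC} says
that $\U^\e=\Us$ on the two sides.

The outer residual $\cN(\Psi_e)=\sum_j\de^jE_j$ is a polynomial in $\de$ with
coefficients in $\cE$, and $E_0=0$ by \eqref{Euler}. For $\Psi=\de f(x,y)$ we
have $\cN(\Psi)=\de^{-1}\cN_\de(f)$, where
\[
\cN_\de(f)=f_y\Delta_\de f_x-f_x\Delta_\de f_y-\Delta_\de^2f,\qquad
\Delta_\de=\p_y^2+\de^2\p_x^2 .
\]
Write $\Psi_e=\de f_e$ and $\Psi_b=\de f_b$. The function
\[
f_e=y\int_0^1u^0_e(x,t\de y)\dd t+\sum_{j=1}^3\de^{j-1}\psi^j_e(x,\de y)
\]
is smooth in $(x,y,\de)$ up to $\de=0$, and its derivatives grow at most
polynomially in $y$. Every term of $\cN_\de(f_e+f_b)-\cN_\de(f_e)$ contains a
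derivative of $f_b$. Taylor's formula in $\de$ therefore gives, for every $n$,
\begin{equation}\label{inner}
\cN_\de(f_e+f_b)-\cN_\de(f_e)=B_0+\de B_1+\de^2B_2+O(\de^3\jb y^{-n}),
\qquad B_j\in\cS .
\end{equation}
We call the correctors \emph{admissible} if, for $j=1,2$,
\begin{equation}\label{adm}
\begin{aligned}
E_j&=0, &\qquad \psi^j_e(X,0)&=-\psi^{j-1}_b(X,0),\\
B_j&=0, &\qquad u^j_b(x,0)&=-u^j_e(x,0).
\end{aligned}
\end{equation}
These are the linearized Euler and Prandtl problems of \cite[Appendix]{GZ2},
with the pressures eliminated. They imply $\Us|_{Y=0}=0$. They also imply
$B_0=0$. Indeed, at $\de=0$ the function $f_e$ is affine in $y$ and
$f_e+f_b=\int_0^yu^0_p\dd y'$, so $B_0=0$ is the $y$-derivative of the first
equation in \eqref{Prandtl}.

An admissible family is fixed from now on. Only finitely many of its weighted
sup norms over $0\leqslant X\leqslant L$ are used, so correctors of high finite
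regularity, as in \cite{GZ2}, are covered as well.

\subsection{The main profile of the approximate solution}
Define
\[
A=U_s+\de,\qquad Q(Y)=\frac{v^0_e(0,Y)}{u^0_e(0,Y)},\qquad \bt=(1,Q),\qquad
R=\cN(\Psi_s).
\]

\begin{lemma}\label{profile}
We have
\begin{gather}
A\sim\de+\sigma(Y/\de),\qquad \Us=A\bt+O(L),\label{P1}\\
|\p_X^i\p_Y^jU_s|\lesssim\frac{\rho}{(\de+Y)^j}\quad(1\leqslant i+j\leqslant2),
\label{P2}\\
|\na V_s|\lesssim\rho,\qquad |V_s|\lesssim\min(Y,1),\label{P3}\\
|R|\lesssim\frac{\de^3\rho}{\de+Y}.\label{P4}
\end{gather}
\end{lemma}

\begin{proof}
The last term of $\Psi_s$ in \eqref{ansatz} and its derivatives are
$O(\de^n\jb Y^{-n})$ for every $n$, so this term does not affect
\eqref{P2}--\eqref{P4}. For $0\leqslant j\leqslant2$,
\begin{equation}\label{scales}
\jb Y^{-4}+\de^{-j}\jb y^{-j-2}\leqslant2\rho\,(\de+Y)^{-j}.
\end{equation}
This gives \eqref{P2} and the bound on $\na V_s$. Integration from $Y=0$ gives
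the bound on $V_s$. By \eqref{inner} and \eqref{adm},
$|R|\lesssim\de^3\jb Y^{-4}+\de^2\jb y^{-3}$, so \eqref{P4} follows from
\eqref{scales} with $j=1$.

By \eqref{HE} and \eqref{HP}, $u^0_eu^0_p/\kappa\sim\sigma(y)$. The difference
\[
U_s-u^0_eu^0_p/\kappa=(1-u^0_e/\kappa)\,u^0_b+(U_s-u^0_e-u^0_b)
\]
is $O(\de)$, because $1-u^0_e/\kappa=O(Y)$. It vanishes at $Y=0$ and has bounded
$Y$-derivative, so it is $O(\de\sigma(y))$. Hence $U_s\sim\sigma(y)$. Finally,
$V_s-AQ=-u^0_bQ+O(L)$ and $|u^0_bQ|\lesssim Y|u^0_b|\lesssim\de\leqslant L$.
\end{proof}

\section{Estimates of the remainder}\label{sec:est}
We look for $\U^\e=\Us+\U$, with $\U=\np\Phi$ and $\Phi\in H^2_0(\Omega)$. Put
$D=\Us\cdot\na$ and $\T=D\U+\U\cdot\na\Us$. The equation $\cN(\Psi_s+\Phi)=0$
reads
\begin{equation}\label{rem}
\e\Delta^2\Phi-\curl(\T+\U\cdot\na\U)=R,
\end{equation}
and its linear part has the bilinear form
\[
\cB(\Phi,\zeta)=\e\int\na^2\Phi:\na^2\zeta+\int\T\cdot\np\zeta .
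\]
Our weight is
\begin{equation}\label{weight}
w=e^{-\la\varphi},\qquad \la=L^{-1/2},\qquad
\varphi=\rho(Y)X+\int_0^Y\rho\,Q\dd Y' .
\end{equation}
The factor $\rho$ keeps $\varphi$ bounded even when $v^0_e$ does not tend to
zero at infinity, a case that \eqref{HE} allows. Thus
$C_L^{-1}\leqslant w\leqslant C_L$. Since $|\rho'|+|\rho''|\lesssim\rho$,
\begin{equation}\label{dw}
-\na w=\la w\rho\,(\bt+O(L)),\qquad |\na^2w|\lesssim\la^2w\rho=w\rho/L .
\end{equation}

In this section $G\in C_c^\infty(\Omega)$ and $\Phi=AG$. We set
\begin{gather*}
S=\de\sqrt A\,|\na^2G|,\qquad \Gamma=|\na G|+\frac{|G|}Y+\frac{|G|}L,\\
\|G\|_\X^2=\int wS^2+\la\int w\rho A^2|\na G|^2 .
\end{gather*}
By \eqref{P2} and \eqref{dw}, $|\na\Phi|\lesssim\Gamma$ and
$|\na(wG)|\lesssim w\Gamma$.

\begin{proposition}\label{Prop}
If $L$ is small enough and $\de\leqslant L$, then for all
$G\in C_c^\infty(\Omega)$
\begin{gather}
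\cB(AG,wG)\geqslant\tfrac14\|G\|_\X^2,\label{coer}\\
\|\sqrt\rho\,\Gamma\|+\de\|AG\|_{H^2}+\de^{3/2}\|G\|_{H^2}
\leqslant C_L\|G\|_\X .\label{control}
\end{gather}
\end{proposition}

All error terms will be bounded by $\int w\rho\Gamma^2$. They are absorbed by
the case $r=0$ of the next lemma. The case $r=2$ is used in the Appendix.

\begin{lemma}\label{Hardy}
Let $r\in\{0,2\}$ and $0<\xi\leqslant1$. Let $m(z)>0$ be continuous, with
$M^{-1}\leqslant m\leqslant M$ on $[0,2]$. Then for
$h\in H^1_{\rm loc}(0,\infty)$,
\[
\int_0^\infty m\sigma^rh^2\dd z\leqslant C(M)\int_0^\infty
m\big(\xi\sigma^{r+1}h_z^2+\xi^{-2}\sigma^{r+2}h^2\big)\dd z .
\]
\end{lemma}

\begin{proof}
For $z\geqslant\xi$ use $\sigma\gtrsim\xi$. For the rest let $f=\chi(z/\xi)h$.
Integration by parts gives
$(r+1)\int_t^\infty z^rf^2\leqslant-2\int_t^\infty z^{r+1}ff_z$ for $t>0$.
Applying Cauchy--Schwarz and letting $t\to0$, we get
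\[
\int_0^\xi z^rh^2\leqslant4\int_0^{2\xi}z^{r+2}f_z^2
\lesssim\int_0^{2\xi}\big(\xi z^{r+1}h_z^2+\xi^{-2}z^{r+2}h^2\big).
\]
It remains to note that $\sigma\sim z$ on $[0,2]$.
\end{proof}

The viscous term needs one integration by parts.

\begin{lemma}\label{visc}
We have $\de|\na^2\Phi|\lesssim S+\rho\Gamma$ and
\[
\e\int\na^2\Phi:\na^2(wG)\geqslant\frac12\int wS^2-C\int w\rho\Gamma^2 .
\]
\end{lemma}

\begin{proof}
Expand
\[
\na^2\Phi=A\na^2G+\na A\otimes\na G+\na G\otimes\na A+G\na^2A .
\]
By \eqref{P1}, $A\sim\de+Y/(\de+Y)$. Hence \eqref{P2} gives
$\de|\na A|\lesssim\rho$ and
\[
\de|G\na^2A|\lesssim\rho\Big(\de|G|+\frac{Y}{\de+Y}\,\frac{|G|}Y\Big)
\lesssim\rho A\Gamma .
\]
The pointwise bound follows. By \eqref{dw},
$\na^2(wG)=w\na^2G+O(\la w\rho\Gamma)$. As $\la\de\leqslant1$, we obtain
\[
\e\na^2\Phi:\na^2(wG)=wS^2+\e w\na A\cdot\na|\na G|^2
+O\big(w\rho\Gamma(S+\Gamma)\big).
\]
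Integrate the middle term by parts, using $\e|\dv(w\na A)|\lesssim w\rho$, and
apply Young's inequality to the last term.
\end{proof}

The choice of $w$ matters in the convection terms.

\begin{lemma}\label{convec}
We have
\[
\int\T\cdot\np(wG)\geqslant\frac\la2\int w\rho A^2|\na G|^2-C\int w\rho\Gamma^2 .
\]
\end{lemma}

\begin{proof}
Since $\U=A\np G+G\np U_s$, the components of $\T$ are
\begin{align*}
T_1&=A\,DG_Y+(2DU_s+\de U_{sX})G_Y-\de U_{sY}G_X+(DU_{sY})G,\\
T_2&=-A\,DG_X-(DU_s)G_X-U_{sX}DG-(DU_{sX})G+\U\cdot\na V_s .
\end{align*}
In $T_1$, the two large terms $U_sU_{sY}G_X$ and $-AU_{sY}G_X$ have left only
$-\de U_{sY}G_X$. By \eqref{P2} and \eqref{P3},
\[
|DU_s|+|DU_{sX}|+Y|DU_{sY}|+|U_{sX}|+\de|U_{sY}|+|\na V_s|\lesssim\rho .
\]
Therefore $\T=A\,D\np G+O(\rho\Gamma)$.

Write $\equiv$ for equality up to $O(\int w\rho\Gamma^2)$. The operator $D$ is
skew-symmetric because $\dv\Us=0$. Also $|DA|\lesssim\rho$ and
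$|D(A\na w)|\lesssim w\rho/L$. Hence
\begin{align*}
\int\T\cdot\np(wG)&\equiv\int A\,(D\na G)\cdot(w\na G+G\na w)\\
&=-\frac12\int D(Aw)|\na G|^2-\int\na G\cdot D(AG\na w)\\
&\equiv-\int A\Big[\frac12(Dw)|\na G|^2+(DG)\,\na w\cdot\na G\Big]\\
&\equiv\la\int w\rho A^2\Big[\frac12|\bt|^2|\na G|^2+(\bt\cdot\na G)^2\Big].
\end{align*}
The last step uses $\Us=A\bt+O(L)$, \eqref{dw} and $\la L\leqslant1$. Since
$|\bt|\geqslant1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop}]
For fixed $Y$, the weight $w$ varies by a factor of at most
$e^{\la L}\leqslant e$. Poincar\'e's inequality in $X$ thus gives
$\int w\rho G^2\lesssim L^2\int w\rho G_X^2$. Hardy's inequality in $Y$, applied
to $\sqrt{w\rho}\,G$, gives
$\int w\rho G^2/Y^2\lesssim\int w\rho(G_Y^2+\la^2G^2)$. So
$\int w\rho\Gamma^2\lesssim\int w\rho|\na G|^2$.

For $Y\leqslant2\de$ we have $|\la\varphi|\lesssim\la L\leqslant1$, so
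$w\rho\sim1$ there. Apply Lemma \ref{Hardy} to $G_X$ and $G_Y$ at each $X$, with
$z=Y/\de$, $m=w\rho$, $r=0$ and $\xi=\la^{-1/3}$. As $\sigma(Y/\de)\lesssim A$,
\begin{equation}\label{absorb}
\int w\rho\Gamma^2\lesssim\la^{-1/3}\int wS^2+\la^{2/3}\int w\rho A^2|\na G|^2
=L^{1/6}\|G\|_\X^2 .
\end{equation}
Lemmas \ref{visc} and \ref{convec} now give
$\cB(AG,wG)\geqslant(\frac12-CL^{1/6})\|G\|^2_\X$, which proves \eqref{coer}.
The bound \eqref{control} follows from \eqref{absorb}, the pointwise bound in
Lemma \ref{visc}, $A\gtrsim\de$, and Poincar\'e's inequality.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
Fix $L$ as in Proposition \ref{Prop}.

\emph{Step 1: existence.} Since
$\U\cdot\na\U=\frac12\na|\U|^2-\Delta\Phi\,\na\Phi$, equation \eqref{rem} means
that
\[
\mathcal F(\Phi,\zeta):=\cB(\Phi,\zeta)-\int\Delta\Phi\,\na\Phi\cdot\np\zeta
-\int R\zeta=0\qquad\text{for all }\zeta\in H^2_0(\Omega).
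\]
Let $G\in C_c^\infty(\Omega)$ and $\Phi=AG$. By \eqref{P4} and \eqref{control},
\[
\Big|\int RwG\Big|\leqslant C_L\de^3\int\rho\Gamma\leqslant C_L\de^3\|G\|_\X .
\]
In the cubic term we use $\na G\cdot\np G=0$:
\[
|\na\Phi\cdot\np(wG)|=\big|G\,(w\na A\cdot\np G+\na\Phi\cdot\np w)\big|
\leqslant C_L\de^{-1}\rho|G|\Gamma .
\]
Agmon's inequality $\|f\|_{L^\infty}^2\lesssim\|f\|\,\|f\|_{H^2}$ and
\eqref{control} give
$\|\sqrt\rho\,G\|_{L^\infty}\leqslant C_L\de^{-3/4}\|G\|_\X$. So the cubic term
is at most
\[
C_L\de^{-1}\|\Delta\Phi\|\,\|\sqrt\rho\,G\|_{L^\infty}\|\sqrt\rho\,\Gamma\|
\leqslant C_L\de^{-11/4}\|G\|_\X^3 .
\]
Together with \eqref{coer}, this gives a constant $M=M(L)$ such that
\[
\mathcal F(AG,wG)\geqslant\tfrac14\|G\|_\X^2-M\de^{-11/4}\|G\|_\X^3
-M\de^3\|G\|_\X .
\]
The right side is positive on the sphere $\|G\|_\X=8M\de^3$ as soon as
$64M^2\de^{1/4}<1$.

We now use the classical Galerkin argument \cite[Chapter II, \S1]{T}. Take
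finite-dimensional spaces $Z_1\subset Z_2\subset\dots\subset C_c^\infty(\Omega)$
whose union is dense in $H^2_0(\Omega)$. By Brouwer's theorem, a continuous
vector field on a ball that points outwards on the boundary has a zero. Hence
there is $G_n\in Z_n$ with
\[
\|G_n\|_\X\leqslant8M\de^3,\qquad \mathcal F(AG_n,wg)=0\quad\text{for all }g\in Z_n .
\]
By \eqref{control}, $\|AG_n\|_{H^2}\leqslant C_L\e$. A subsequence of $AG_n$
converges to some $\Phi$, weakly in $H^2_0$ and strongly in $H^1_{\rm loc}$. As
each $g$ has compact support, $\mathcal F(\Phi,wg)=0$ for all
$g\in\bigcup Z_n$. The functions $wg$ are dense in $H^2_0$, on which
$\mathcal F(\Phi,\cdot)$ is continuous. Thus $\Phi$ solves \eqref{rem}, and
\begin{equation}\label{H1}
\U=\np\Phi\in H^1_0(\Omega),\qquad \|\U\|_{H^1}\leqslant C_L\e .
\end{equation}

\emph{Step 2: regularity.} On a bounded convex polygon, $\Delta^2$ is an
isomorphism from $H^3\cap H^2_0$ onto $H^{-1}$; see
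\cite[Corollary 7.3.2.5]{Gr} or \cite{BR}. It follows that the inverse of
$\Delta^2:H^2_0(\Omega)\to H^{-2}(\Omega)$ maps $H^{-1}(\Omega)$ boundedly into
$H^3(\Omega)$. To see this, take a partition of unity by integer translates
$\eta_n(Y)$ of one function, apply the result on rectangles, and sum the
squares; the commutators $[\Delta^2,\eta_n]$ map $H^2$ to $H^{-1}$. Therefore
$(\Delta^2)^{-1}\curl\dv$ maps $L^2$ to $H^2$ and $H^1$ to $H^3$. By
interpolation it maps $H^{1/2}$ to $H^{5/2}$.

In \eqref{rem} we have $\|R\|\lesssim\e$ by \eqref{P4}, and
$\|\T\|\lesssim\|\U\|_{H^1}+\|\U/Y\|\leqslant C_L\e$ by Hardy's inequality.
Moreover $\U\cdot\na\U=\dv(\U\otimes\U)$, with
$\U\otimes\U\in W^{1,3/2}\subset H^{1/2}$. Hence $\Phi\in H^{5/2}$, so
$\U\in L^\infty$ and $\U\cdot\na\U\in L^2$. The $H^3$ bound for \eqref{rem} and
\eqref{H1} now give
\[
\|\U\|_{H^2}\leqslant C_L\e^{-1}\big(\|R\|+\|\T\|+\|\U\cdot\na\U\|\big)
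\leqslant C_L(1+\|\U\|_{L^\infty}).
\]
Since $H^{9/8}\subset L^\infty$,
\[
\|\U\|_{L^\infty}\leqslant C_L\|\U\|_{H^1}^{7/8}\|\U\|_{H^2}^{1/8}
\leqslant C_L\e^{7/8}(1+\|\U\|_{L^\infty}).
\]
For $\e\leqslant\e_0(L)$ we conclude that
$\|\U\|_{L^\infty}\leqslant2C_L\e^{7/8}\leqslant\se$.

The field $\U^\e=\Us+\U$ is divergence free, equals $\Us$ on $\p\Omega$, and
satisfies $\U^\e-\ue\in W^{2,2}(\Omega)$. By \eqref{rem},
$\U^\e\cdot\na\U^\e-\e\Delta\U^\e$ is curl free, hence a gradient. So \eqref{NS}
and \eqref{BC} hold. Finally, \eqref{conv} follows from \eqref{Us} and
$\|\U\|_{L^\infty}\leqslant\se$, with $C$ depending only on the bounds of the
correctors. \qed

\appendix
\section{The higher-order correctors}
It remains to solve \eqref{adm}. We solve each linear problem on a longer
interval and then restrict to $[0,\ell]$, so no compatibility conditions arise at
the corners. Functions are extended in the first variable by Seeley's
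reflection operator \cite{S}, which preserves the classes $C^\infty_b$, $\cE$
and $\cS$.

The reduction in the first lemma follows \cite{I,GZ1}.

\begin{lemma}\label{LE}
Let $\ell$ be small, depending only on $\ue$. For $f\in\cE$ and
$\beta\in C^\infty[0,\ell]$ there is $\psi\in\cE$ with
\begin{equation}\label{linE}
\ue\cdot\na\Delta\psi+\np\psi\cdot\na\Delta\psi^0_e=f,\qquad \psi(X,0)=\beta .
\end{equation}
\end{lemma}

\begin{proof}
After subtracting $\beta e^{-Y}$ we may assume $\beta=0$. By \eqref{HE}, the map
$(X,Y)\mapsto(X,\psi^0_e)$ is a diffeomorphism of $\Pi$ which, like its inverse,
preserves $\cE$. It turns $\ue\cdot\na$ into $u^0_e\p_X$. Hence
$\Delta\psi^0_e=F_e(\psi^0_e)$ for a smooth $F_e$, and $f=\ue\cdot\na h$ for
some $h\in\cE$. Put $K=F_e'(\psi^0_e)=\Delta u^0_e/u^0_e$. The left side of the
equation in \eqref{linE} is $\ue\cdot\na(\Delta\psi-K\psi)$, so it suffices to
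solve $\Delta\psi-K\psi=h$.

Extend $K$ from $[0,L_0]$, and $h$ from $[0,\ell]$, to all $X$. For
$\tilde\psi=\jb Y^4\psi$ the equation becomes
\[
\Delta\tilde\psi+k_1\tilde\psi_Y+k_0\tilde\psi=\jb Y^4h,
\]
with $k_0,k_1\in C^\infty_b$ independent of $\ell$. By Poincar\'e's inequality,
the Dirichlet problem on $(-\ell,2\ell)\times(0,\infty)$ is coercive for small
$\ell$, so it has a solution in $H^1_0$. Elliptic estimates in the interior and
at the flat boundary $Y=0$, summed over unit intervals in $Y$, give
$\tilde\psi\in H^m(\Pi)$ for every $m$.
\end{proof}

Write $[\ub,\vb]=[u^0_p,v^0_p]$. The linearized Prandtl operator is
\[
\cP\phi=\ub\phi_{xy}+\ub_x\phi_y+\vb\phi_{yy}-\ub_y\phi_x-\phi_{yyy}.
\]
We use the unknown $(\phi/\ub)_y$, as in \cite{GZ1,IM}. It satisfies a scalar
parabolic equation, to which we apply the following theorem of J.-L. Lions
\cite[Theorem 10.9]{B}. Let $V\subset H\subset V'$ be Hilbert spaces with dense
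continuous embeddings. Let $\mathcal A(x):V\to V'$ be measurable and uniformly
bounded on a compact interval, with
$\langle\mathcal Aq,q\rangle\geqslant\nu\|q\|_V^2-C\|q\|^2_H$ for some $\nu>0$.
Then, for $\Lambda\in L^2(V')$, the equation $q_x+\mathcal Aq=\Lambda$ with zero
initial value has a unique solution in $L^2(V)\cap H^1(V')$, and the solution
depends boundedly on $\Lambda$.

\begin{lemma}\label{LP}
For $h\in\cS$ and $\beta\in C^\infty[0,\ell]$ there is a smooth $\phi$ on $\Pi$
with
\[
\cP\phi=h,\qquad \phi(x,0)=0,\qquad \phi_y(x,0)=\beta,\qquad \phi_y\in\cS .
\]
\end{lemma}

\begin{proof}
\emph{Reduction.} After subtracting $\beta ye^{-y}$ we may assume $\beta=0$. For
any $q\in\cS$, the function $\phi=\ub\int_0^yq\dd y'$ satisfies the last three
conditions. In $\cP\phi$ the terms with $\int_0^yq_x$ cancel. The coefficient of
$\int_0^yq$ is $\ub\ub_{xy}+\vb\ub_{yy}-\ub_{yyy}$, which vanishes by
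\eqref{Prandtl}. What remains is
\[
\ub^2q_x+\ub\vb q_y-\ub q_{yy}-3\ub_yq_y+(2\ub\ub_x+2\vb\ub_y-3\ub_{yy})q=h .
\]
Pass to the variables $(x,z)$, where $z=\kappa(x)y$. The first two terms become
$\ub^2q_x+\ub\,d\,q_z$, with
\[
d=\kappa'y\ub+\kappa\vb=\kappa'yu^0_b-\kappa\int_0^yu^0_{bx}\dd y' .
\]
Each of $\ub$, $d$ and the coefficient of $q$ is a smooth function of $x$ plus
an element of $\cS$, and this remains true in the new variables. By \eqref{HP},
$\ub=\alpha\sigma(z)$ with $\alpha\in C^\infty_b$ bounded below by a positive
constant. Multiplying the equation by $\sigma^2/(\kappa^2\alpha)$, we arrive at
\begin{equation}\label{q}
(\sigma^3q_z)_z=\sigma^2F,\qquad F=a\sigma^2q_x+b\sigma q_z+cq-f,
\end{equation}
where $\log a,\,b,\,c\in C^\infty_b$ and $f\in\cS$. Extend these four functions
to $-1\leqslant x\leqslant\ell$, with $f=0$ near $x=-1$.

\emph{Existence.} For $n\geqslant0$, let $H_n$ and $V_n$ consist of all functions
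on $(0,\infty)$ for which, respectively,
\[
\|q\|_{H_n}^2=\int_0^\infty\jb z^n\sigma^4q^2\dd z,\qquad
\|q\|_{V_n}^2=\int_0^\infty\jb z^n(\sigma^3q_z^2+\sigma^2q^2)\dd z
\]
is finite. Testing \eqref{q} with $\theta p$, where $\theta=\jb z^n/a$ and
$p\in V_n$, gives the weak form $q_x+\mathcal Aq=\Lambda$. Here
$\langle\Lambda,p\rangle=\int_0^\infty\sigma^2f\theta p\dd z$ and
\[
\langle\mathcal Aq,p\rangle=\int_0^\infty
\big[\sigma^3q_z(\theta p)_z+(b\sigma^3q_z+c\sigma^2q)\theta p\big]\dd z .
\]
Both $\mathcal A:V_n\to V_n'$ and $\Lambda\in V_n'$ are smooth in $x$. For some
$\nu>0$,
\[
\langle\mathcal Aq,q\rangle\geqslant2\nu\|q\|^2_{V_n}
-C_n\int_0^\infty\jb z^n\sigma^2q^2\dd z
\geqslant\nu\|q\|_{V_n}^2-C_n'\|q\|^2_{H_n},
\]
by Young's inequality and Lemma \ref{Hardy} with $r=2$ and $\xi$ small. Lions'
theorem gives a solution with $q|_{x=-1}=0$. It also solves the problem with
$n=0$, so by uniqueness it does not depend on $n$.

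\emph{Smoothness.} Since $q$ and $\Lambda$ vanish near $x=-1$, Lions' bound
applies to the backward difference quotients of $q$. It shows that
$q_x\in L^2(V_n)$ solves the same problem with right side
$\Lambda_x-\mathcal A_xq$. By induction, $q\in C^\infty([-1,\ell];V_n)$ for all
$n$. For $z\geqslant1$, equation \eqref{q} expresses $q_{zz}$ through $q$, $q_x$,
$q_z$ and $f$. So all derivatives of $q$ decay rapidly there.

Test functions need not vanish at $z=0$, so the weak form gives
\begin{equation}\label{int}
q_z=\sigma^{-3}\int_0^z\sigma^2F\dd z'
=\Big(\frac z\sigma\Big)^3\int_0^1t^2\Big[\frac{\sigma^2F}{z^2}\Big](x,tz)\dd t .
\end{equation}
The remaining statements concern $z\leqslant1$, and hold together with all
$x$-derivatives. As $\sigma F\in L^2_z$, Cauchy--Schwarz in \eqref{int} gives
$q_z=O(z^{-3/2})$. Hence $q$ and $F$ are $O(z^{-1/2})$, and \eqref{int} improves
this to $q_z=O(z^{-1/2})$. So $q$ and $F$ are continuous up to $z=0$. If $F$ is
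$C^m$ up to $z=0$, then so are $q_z$, by \eqref{int}, and
$(\sigma q_z)_z=F-2\sigma'q_z$. By its definition in \eqref{q}, $F$ is then
$C^{m+1}$. Thus $q\in\cS$.
\end{proof}

\begin{proposition}\label{construct}
Under \eqref{HE} and \eqref{HP}, there is an admissible family of correctors on
$\Pi$ for some $\ell>0$. It is independent of $L$ and $\e$.
\end{proposition}

\begin{proof}
We determine $\psi^1_e,\psi^1_b,\psi^2_e,\psi^2_b$ in this order. The equation
$E_j=0$ is \eqref{linE} for $\psi^j_e$. The source is $f=0$ if $j=1$, and
$f=\Delta^2\psi^0_e-\np\psi^1_e\cdot\na\Delta\psi^1_e\in\cE$ if $j=2$. Lemma
\ref{LE} solves it with $\beta=-\psi^{j-1}_b(X,0)$.

The coefficient of $\de^j$ in $f_e$ is $\psi^{j+1}_e(x,0)$ plus a polynomial in
$y$ determined by $\psi^0_e,\dots,\psi^j_e$. The linearization of $\cN_0$ at
$(f_e+f_b)|_{\de=0}$ is $\p_y\cP$, and its linearization at $f_e|_{\de=0}$
annihilates functions of $x$ alone. Therefore
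\[
B_j=\p_y\cP\big(\psi^j_b+\psi^{j+1}_e(x,0)\big)+r_j,
\]
where $r_j$ depends only on profiles already found. It is the value of $B_j$
when $\psi^j_b$ and $\psi^{j+1}_e$ are replaced by zero, so $r_j\in\cS$. Take
$\phi$ from Lemma \ref{LP} with $h=\int_y^\infty r_j\dd y'$ and
$\beta=-u^j_e(x,0)$, and set $\psi^j_b=-\int_y^\infty\phi_y\dd y'\in\cS$. The
next outer profile has the boundary value $\psi^{j+1}_e(x,0)=-\psi^j_b(x,0)$.
Hence $\psi^j_b+\psi^{j+1}_e(x,0)=\phi$ and $B_j=0$.
\end{proof}

\end{document}
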